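\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\eps}{\varepsilon}
\newcommand{\cEnd}{\operatorname{\mathcal{E}nd}}
\newcommand{\cHom}{\operatorname{\mathcal{H}om}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
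\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Frobenius pullbacks of stable sheaves in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a slope stable reflexive sheaf of rank $r$ on a smooth projective variety of degree $d$ and dimension $n\ge2$, in characteristic $p>4000\,r^{10}d^6$. We show that the subsheaves which destabilize a Frobenius pullback of $E$, or nearly do so, all come from right ideals in the pullback of a canonical algebra of flat endomorphisms. In particular, if $r$ is prime, or if the symmetric or the exterior square of $E$ is indecomposable, then $E$ is strongly stable unless it is locally free with $\Delta(E)H^{n-2}=0$. The bound on $p$ does not involve the Chern classes of $E$, and examples show that it has to grow polynomially in $r$ and $d$. This gives an effective and uniform strengthening of Langer's theorem on reductions modulo $p$.
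\end{abstract}

\maketitle

\section*{Introduction}

Let $(X,H)$ be a smooth polarized projective variety of dimension $n\ge2$ and let $E$ be a reflexive sheaf of rank $r\ge2$ on $X$. Stability always means slope stability for $H$. In characteristic $p$ we denote the absolute Frobenius by $F$, and $E$ is \emph{strongly stable} if all the sheaves $F^{e*}E$ are stable.

Suppose for a moment that the ground field is $\mathbb C$ and that $E$ is stable. Spread the data out over a finitely generated ring, and let $\Sigma^{\mathrm{ns}}(E)$ be the set of closed points at which the geometric fiber of $E$ is not strongly stable. Langer \cite[Theorem~0.1]{La26} proved that if $\Sigma^{\mathrm{ns}}(E)$ is Zariski dense, and if $r\le3$ or $(\Sym^2E)^{**}$ is stable, then $E$ is a projectively unitary flat vector bundle. This extends a rank two theorem of Shepherd-Barron \cite[Theorem~5]{SB}. Langer's proof uses the holonomy group to construct movable curves over $\mathbb C$, and then spreads them out. It therefore excludes an unspecified closed subset of the base, which depends on $E$, and it does not apply to sheaves that exist only in characteristic $p$.

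We show that the theorem holds one prime at a time, for all sheaves at once, as soon as $p$ exceeds an explicit polynomial in the rank and the degree. Neither $X$ nor $E$ has to lift to characteristic zero.

\begin{theorem}\label{main}
Let $X\subset\bP^N$ be a smooth projective variety of dimension $n\ge2$ and degree $d$, with hyperplane class $H$, over an algebraically closed field of characteristic
\begin{equation}\label{eq:p}
p>4000\,r^{10}d^6,
\end{equation}
and put $\eps_0=1/(4000\,r^8d^4)$. Let $E$ be a stable reflexive sheaf of rank $r\ge2$ on $X$. Assume that $r$ is prime, or that one of $(\Sym^2E)^{**}$ and $(\bigwedge^2E)^{**}$ is indecomposable. Then at least one of the following holds.
\begin{enumerate}
\item $E$ is locally free and $\Delta(E)H^{n-2}=0$.
\item For every $e\ge0$ and every subsheaf $G\subset F^{e*}E$ with $0<\rk G<r$,
\[
\mu(G)<p^e\bigl(\mu(E)-\eps_0\bigr).
\]
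In particular, $E$ is strongly stable.
\end{enumerate}
\end{theorem}

This is deduced from a description of the destabilizing subsheaves which is valid for every stable sheaf. Call a reflexive sheaf $W$ \emph{$H$-flat} if it is semistable and $c_1(W)H^{n-1}=\ch_2(W)H^{n-2}=0$. Over $\mathbb C$, the polystable $H$-flat sheaves are the unitary flat bundles.

\begin{theorem}\label{structure}
Let $X$, $p$ and $\eps_0$ be as above, and let $E$ be any stable reflexive sheaf of rank $r\ge2$. Then $\cEnd E$ is polystable, and the sum $\cB$ of its $H$-flat stable summands is a locally free subalgebra. For every $e\ge0$, sending $I$ to the saturation $G$ of $I\cdot F^{e*}E$ is a bijection between
\begin{itemize}
\item nonzero saturated right ideals $I\subset F^{e*}\cB$ with $\mu(I)\ge-p^e\eps_0$, and
\item nonzero saturated subsheaves $G\subset F^{e*}E$ with $\mu(G)\ge p^e(\mu(E)-\eps_0)$.
\end{itemize}
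Moreover, $\mu(G)=p^e\mu(E)+\mu(I)$.
\end{theorem}

Thus $E$ is strongly stable if and only if no $F^{e*}\cB$ has a nonzero proper saturated right ideal of nonnegative degree. This condition holds whenever $\cB$ is commutative.

Over $\mathbb C$ we recover Langer's theorem under weaker hypotheses. The proof shows that density can be replaced by a single closed point, provided that the fiber there satisfies the assumptions of Theorem~\ref{main} and is not strongly stable.

\begin{corollary}\label{complex}
Let $E$ be a stable reflexive sheaf of rank $r\ge2$ on a smooth polarized complex projective variety of dimension at least two, with $\Sigma^{\mathrm{ns}}(E)$ dense. If $r$ is prime, or if one of $(\Sym^2E)^{**}$ and $(\bigwedge^2E)^{**}$ is stable, then $E$ is locally free and irreducible projectively unitary flat.
\end{corollary}

One might hope for a bound on $p$ that depends only on $r$, or for further ranks in which stability alone suffices. Both hopes fail.

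\begin{theorem}\label{examples}
\begin{enumerate}
\item Let $g\ge2$, $d=4g+2$ and $r\ge2$. For every prime $p$ with $r<p\le r(r-1)(d-6)/4$, there is a smooth surface of degree $d$ in characteristic $p$ carrying a stable bundle $E$ of rank $r$ such that $\Delta(E)>0$ and $F^*E$ is not stable.
\item For every composite $r$, there is a stable bundle $E$ of rank $r$ on a smooth complex projective variety such that $\Delta(E)H^{n-2}>0$ and $\Sigma^{\mathrm{ns}}(E)$ is dense.
\end{enumerate}
\end{theorem}

So the best threshold in Theorem~\ref{main} lies between about $r^2d/4$ and $4000\,r^{10}d^6$. We do not claim that our exponents are optimal, and we do not treat the singular varieties considered in \cite{La26}. Item~(2) is a direct adaptation of the examples of ranks $4$ and $6$ in \cite[Section~11]{La26}.

The main new step is Proposition~\ref{equi}. It says that if $W$ is stable of degree zero, then a saturated subsheaf of $F^{e*}W$ of nearly maximal degree carries nearly its proportional share of $-\ch_2$. On the other hand, a subsheaf $G\subset F^{e*}E$ as in Theorem~\ref{structure} yields two subsheaves of $F^{e*}\cEnd E$ of nearly maximal degree, whose quotient is spanned by a projector onto $G$. This quotient has rank one and carries no $\ch_2$. Hence the projector can be found in the $H$-flat part of $\cEnd E$.

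The use of the second fundamental form of the canonical connection is standard; see \cite{SB,La04}. We rely throughout on the estimates of \cite{La04}. Our restriction lemma is a variant of \cite[Theorem~3.1]{La04}. Local freeness of $H$-flat sheaves was known for strongly semistable sheaves \cite{La11} and, in rank at most $p$, on varieties that lift modulo $p^2$ \cite{La22}. Our proof of it follows the same induction on the dimension.

Section~1 recalls the results that we use. Section~2 deals with restriction to linear sections, and Section~3 proves the estimate for $\ch_2$. The algebra $\cB$ is studied in Section~4. The main theorems are proved in Section~5 and the examples are given in Section~6. The appendix proves polystability of $\cEnd E$.

\subsection*{Notation}

In Sections~1--4 we fix $r\ge2$ and a variety $X\subset\bP^N$ as in Theorem~\ref{main}, we assume \eqref{eq:p}, and we put
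\[
\eps=r^2\eps_0=\frac1{4000\,r^6d^4}.
\]
For a coherent sheaf $M$ we write $\deg M=c_1(M)H^{n-1}$, $\mu(M)=\deg M/\rk M$ and $\Delta(M)=2\rk(M)c_2(M)-(\rk M-1)c_1(M)^2$. We also set
\[
\gamma(M)=-2\ch_2(M)H^{n-2}\in\mathbb Z,\qquad
\gamma_e(M)=\frac{\gamma(M)}{p^{2e}},\qquad
\delta_e(M)=-\frac{\deg M}{p^e}.
\]
These three functions are additive in exact sequences, and $\gamma_{e+1}(F^*M)=\gamma_e(M)$, $\delta_{e+1}(F^*M)=\delta_e(M)$. If $M$ is supported in codimension at least two, then $\gamma(M)\le0$, with equality exactly when the codimension is at least three. If $M$ is reflexive, then $\gamma(M^*)=\gamma(M)$ and $\gamma(\cEnd M)=2\Delta(M)H^{n-2}$. Curve sections and surface sections of $X$ are always linear sections.

\section{Preliminaries}

\subsection{Bounds in terms of the degree}

The next lemma is classical; for (1) see \cite{BM}.

\begin{lemma}\label{degree}
\begin{enumerate}
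\item The sheaves $\cO_X((d-n-2)H-K_X)$ and $T_X(d)$ are globally generated.
\item If $n=2$, then $\chi(\cO_X)\ge-d^2$, and effective divisors $D_1,D_2$ satisfy
\[
-d\deg D_1\deg D_2\le D_1D_2\le\deg D_1\deg D_2.
\]
\item A general hyperplane section through a given point $x\in X$ is smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first sheaf is trivial if $N\le n+1$. Otherwise, given $x\in X$, project $X$ to $\bP^{n+1}$ from a center that misses the cone over $X$ with vertex $x$. The map to the image, a hypersurface of degree $d$, is finite and is an isomorphism near $x$. Its conductor is a member of $|(d-n-2)H-K_X|$ that avoids $x$. The second assertion follows because $T_X=\Omega_X^{n-1}(-K_X)$ and $\Omega_X^{n-1}(n)$ is globally generated.

(2) The bundle $\Omega_X(2)$ is globally generated, so its Chern numbers $c_1^2$ and $c_2$ are nonnegative. Adding them and using Noether's formula gives $12\chi(\cO_X)+10K_XH+20d\ge0$. By (1) we have $K_XH\le d(d-4)$, so $\chi(\cO_X)\ge-d^2$.

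For the inequalities we may assume that the $D_i$ are integral. If they are distinct, some cone of degree at most $\deg D_1$ contains $D_1$ but not $D_2$, whence $0\le D_1D_2\le\deg D_1\deg D_2$. If $D_1=D_2=D$, the Hodge index theorem gives the upper bound, and adjunction gives $D^2\ge-2-(d-4)\deg D\ge-d\deg D$.

(3) We may assume that $X$ is not linear, so it is not a cone with vertex $x$. Projection from $x$ is then generically finite of degree at most $d<p$, hence generically unramified. Thus some tangent hyperplane misses $x$. The dual variety is irreducible of dimension at most $N-1$, so it cannot contain all hyperplanes through $x$.
\end{proof}

\subsection{Frobenius pullbacks and Bogomolov's inequality}

We use the following results on a torsion-free sheaf $M$ of rank $m$. They hold for every ample polarization $H$ on a smooth projective variety in characteristic $p$.

\begin{enumerate}
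\item[(F1)] If $M$ is semistable, $A$ is nef and $T_X(A)$ is globally generated, then for all $e$ we have $p^{-e}\mu_{\max}(F^{e*}M)\le\mu(M)+\frac{m-1}{p-1}AH^{n-1}$ \cite[Corollary~2.5]{La04}.
\item[(F2)] For $e\gg0$, the Harder--Narasimhan factors of $F^{e*}M$ are strongly semistable \cite[Theorem~2.7]{La04}.
\item[(F3)] If $M$ is strongly semistable, then $\Delta(M)H^{n-2}\ge0$, that is, $\gamma(M)\ge-c_1(M)^2H^{n-2}/m$ \cite[Theorem~3.2]{La04}.
\item[(F4)] If $M$ is stable, so is its restriction to a general member of $|aH|$ for all $a\gg0$ \cite[Theorem~5.2]{La04}.
\item[(F5)] The tensor product, modulo torsion, of semistable sheaves of ranks $m$ and $m'$ is semistable if $p>m+m'-2$ (\cite{IMP}, \cite[Corollary~1.3]{La10}).
\item[(F6)] A subsheaf of $F^*M$ preserved by the canonical connection is the pullback of a subsheaf of $M$ \cite[Theorem~5.1]{Ka}.
\end{enumerate}

\begin{lemma}\label{bog}
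Let $W$ be a semistable torsion-free sheaf of degree zero. If $\rk W\le r^4$, then $\gamma(W)\ge0$. If $\rk W\le r^2$, then every subsheaf $M\subset F^{e*}W$ satisfies
\[
\delta_e(M)\ge-\eps,\qquad \gamma_e(M)\ge-\bigl(\delta_e(M)+2\eps\bigr)^2.
\]
\end{lemma}

\begin{proof}
Put $\beta=(\rk W)^2d^2/(p-1)$. By (F1) with $A=dH$, every $M\subset F^{e*}W$ has $\delta_e(M)\ge-\beta$. After a further pullback, we may assume that the Harder--Narasimhan factors $M_i$ of $M$ are strongly semistable. Then $\gamma_e(M_i)\ge-\delta_e(M_i)^2$ by (F3) and the Hodge index theorem. The factors of positive degree make up a subsheaf, so $\sum|\delta_e(M_i)|\le\delta_e(M)+2\beta$. Hence $\gamma_e(M)\ge-(\delta_e(M)+2\beta)^2$.

If $\rk W\le r^2$, then $\beta\le\eps$ by \eqref{eq:p}. If $\rk W\le r^4$, then $\beta<1/2$, so the integer $\gamma(W)\ge-4\beta^2$ is nonnegative.
\end{proof}

\section{Restriction to linear sections}

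In this section $W$ is a semistable reflexive sheaf of degree zero and rank $w\le r^2$, and $\gamma=\gamma(W)$.

\begin{lemma}\label{curve}
For a general curve section $Y$, the Harder--Narasimhan slopes of $W|_Y$ have absolute value at most $\rho:=\sqrt{d\gamma}+4\eps$.
\end{lemma}

\begin{proof}
Let $\pi:\widetilde X\to X$ be the blow-up of the $d$ points cut out by $n$ general hyperplanes, with exceptional divisors $R_1,\dots,R_d$. The fibers of $\widetilde X\to\bP^{n-1}$ are curve sections. For rational $0<u<1$, the class $P=\pi^*H-u\sum R_j$ is ample.

Choose $e$ such that the Harder--Narasimhan factors $N_1,\dots,N_l$ of $F^{e*}\pi^*W$ for $P$ are strongly semistable. Let $r_i$ be their ranks and $p^e\mu_i$ their slopes, and write $p^{-e}c_1(N_i)=\pi^*\xi_i+\sum_jm_{ij}R_j$. Then $r_i\mu_i=\deg\xi_i+u^{n-1}\sum_jm_{ij}$. The Hodge index theorem and the Cauchy--Schwarz inequality give
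\[
-p^{-2e}c_1(N_i)^2P^{n-2}=u^{n-2}\sum_jm_{ij}^2-\xi_i^2H^{n-2}
\ge\frac{(r_i\mu_i-\deg\xi_i)^2-(\deg\xi_i)^2}{d}.
\]
Summing (F3) over the factors, we obtain
\[
d\gamma\ge\sum_ir_i\mu_i^2-2\sum_i\mu_i\deg\xi_i.
\]
Each step of the filtration defines a subsheaf of $F^{e*}W$. So the partial sums of the $\deg\xi_i$ are at most $\eps$ by Lemma~\ref{bog}, and their total is zero. With $\nu=\max|\mu_i|$, summation by parts gives $\sum\mu_i\deg\xi_i\le\eps(\mu_1-\mu_l)\le2\eps\nu$. Thus $d\gamma\ge\nu^2-4\eps\nu$, and $\nu\le\rho$.

It follows that subsheaves of $\pi^*W$ have $P$-slope at most $\rho$, and torsion-free quotients have $P$-slope at least $-\rho$. As $u\to1$, the class $P^{n-1}$ tends to the class of a fiber. So the assertion holds on the generic fiber, and by openness on a general curve section.
\end{proof}

It is essential that the twist in the next lemma is linear in $\gamma$.

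\begin{lemma}\label{generation}
Suppose that $\gamma\ge1$, and put $\tau=100\,wd^3\gamma$. For a general surface section $S$, the bundle $W^*|_S(\tau)$ is globally generated.
\end{lemma}

\begin{proof}
Put $N=(W\oplus W^*)|_S$ and $m=\lceil\rho\rceil+d\le4d\sqrt\gamma$. The surface $S$ contains a smooth curve section $Y$ as in Lemma~\ref{curve}, and $\deg K_Y\le d(d-3)$. Hence $H^1(N|_Y(j))=0$ for $j\ge m-1$ and $H^0(N|_Y(j))=0$ for $j\le-m$. Therefore
\[
h^0(N(m-1))\le\sum_{|j|<m}h^0(N|_Y(j))\le2m\,\chi(N|_Y(m-1))\le4wdm^2.
\]
Since $N|_Y$ is $m$-regular, Mumford's argument \cite[Lecture~14]{Mu} shows that $H^2(N(m-1))=0$ and that $N$ is $(m+h^1(N(m-1)))$-regular. As $c_1(N)=0$, Riemann--Roch and Lemma~\ref{degree} give
\[
\chi(N(m-1))=2w\chi(\cO_S(m-1))-\gamma\ge2w\chi(\cO_S)-\gamma\ge-2wd^2-\gamma.
\]
So the regularity of $N$ is at most $m+4wdm^2+2wd^2+\gamma\le\tau$.
\end{proof}

\begin{proposition}\label{free}
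If $W$ is $H$-flat, then it is locally free.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=2$ being clear. Let $n\ge3$ and $x\in X$. Since $\rho=4\eps<1/w$, the restriction of $W$ to a general curve section is semistable. Every curve section lies in a hyperplane through $x$, so a general hyperplane section $D$ through $x$ contains such a curve. By Lemma~\ref{degree}, $D$ is smooth.

Thus $W|_D$ is torsion free and semistable, with $\gamma(W|_D)=0$. Put $Q=(W|_D)^{**}/(W|_D)$. Lemma~\ref{bog} gives $\gamma(Q)=\gamma((W|_D)^{**})\ge0$. Hence $Q$ is supported in codimension at least three in $D$, and $(W|_D)^{**}$ is $H$-flat. By induction it is locally free.

Suppose that $Q\ne0$, and localize at a generic point of its support. Let $(R,\fm)$ be the local ring of $X$ there, and let $h$ be an equation of $D$. Then $\dim R\ge4$, $H^1_\fm(W|_D)=Q$ and $H^2_\fm(W|_D)=0$. Since $H^1_\fm(W)=0$, we get an exact sequence
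\[
0\to Q\to H^2_\fm(W)\xrightarrow{\,h\,}H^2_\fm(W)\to0.
\]
By reflexivity, $\operatorname{Ext}^{\dim R-2}(W,R)$ is supported at $\fm$. So $H^2_\fm(W)$ has finite length by local duality, which forces $Q=0$, a contradiction. Hence $W|_D$ is locally free, and so is $W$ at $x$.
\end{proof}

\section{Second Chern characters of subsheaves of Frobenius pullbacks}

In this section $W$ is a stable reflexive sheaf of degree zero and rank $w\le r^2$ which is not $H$-flat. Thus $\gamma=\gamma(W)\ge1$. We put
\[
\Lambda=250\,r^4d^4,\qquad t=\Lambda\gamma,\qquad \phi_e=\gamma_e+t\delta_e,
\]
and we write $q=p^e$ and $V=F^{e*}W$.

\begin{lemma}\label{saturation}
Let $M\subset V$ satisfy $\delta_e(M)\le1/2$, and let $\overline M$ be its saturation. Then $\phi_e(\overline M)\le\phi_e(M)$.
\end{lemma}

\begin{proof}
We may assume that $m=\rk M>0$. Put $T=\overline M/M$, so that $0\le\deg T\le q$ by Lemma~\ref{bog}. We must show that $\gamma(T)\le qt\deg T$.

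Let $S$ be a general surface section. By Lemma~\ref{generation}, $V^*|_S(q\tau)$ is globally generated. So the vector bundle $N=(\overline M|_S)^*(q\tau)$ is globally generated outside a finite set. In particular $\det N=\cO_S(D)$ with $D$ effective, and
\[
\deg D=mq\tau d-\deg\overline M\le q(w\tau d+1/2).
\]
The bundle $\overline M|_S(D)\simeq(\bigwedge^{m-1}N)(q\tau)$ is also globally generated outside a finite set, and hence so is its quotient $T'=T|_S(D)$.

It follows that $T'$ has a filtration whose factors are structure sheaves of proper closed subschemes $Z_i\subset S$, followed by a sheaf of finite length. If $C_i$ is the divisorial part of $Z_i$, then $\gamma(\cO_{Z_i})\le C_i^2\le(\deg C_i)^2$. Thus $\gamma(T')\le(\deg T)^2$. By Lemma~\ref{degree}(2),
\[
\gamma(T)=\gamma(T')+2D\cdot c_1(T|_S)\le(\deg T+2\deg D)\deg T\le q(2w\tau d+2)\deg T.
\]
Finally, $2w\tau d+2\le202\,w^2d^4\gamma\le t$.
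\end{proof}

\begin{proposition}\label{equi}
Every saturated subsheaf $M\subset V$ with $\delta_e(M)\le1/2$ satisfies
\[
\gamma_e(M)\ge\gamma\Bigl(\frac{\rk M}{w}-\Lambda\bigl(\delta_e(M)+\eps\bigr)\Bigr).
\]
\end{proposition}

\begin{proof}
Let $\cF_e$ be the set of these subsheaves, and put
\[
\sigma_e=\frac\gamma w-wtd^2\sum_{j=1}^ep^{-j}.
\]
Since $w^2d^2/(p-1)\le\eps$, it suffices to prove that $\phi_e(M)\ge\sigma_e\rk M$ for $M\in\cF_e$. We use induction on $e$. By stability $\cF_0=\{0,W\}$, which settles the case $e=0$.

Let $e\ge1$ and $\kappa=td^2/q$, so that $\sigma_e+\kappa w=\sigma_{e-1}$. Consider the function
\[
\Phi(M)=\phi_e(M)-\sigma_e\rk M-\kappa(\rk M)^2
\]
on $\cF_e$. Its values have bounded denominators and are bounded below by Lemma~\ref{bog}. Let $M$ be a minimizer. It is enough to show that $\Phi(M)\ge0$. If the canonical connection $\nabla$ preserves $M$, then $M=F^*M_0$ with $M_0\in\cF_{e-1}$ by (F6), and the induction hypothesis gives $\Phi(M)\ge0$.

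Suppose then that $\nabla$ does not preserve $M$. From $\Phi(M)\le\Phi(0)=0$ we get $\phi_e(M)\le\sigma_{e-1}\rk M\le\gamma$. As $\gamma_e(M)\ge-1$, this yields
\begin{equation}\label{eq:small}
\delta_e(M)\le(\gamma+1)/t\le1/100.
\end{equation}
By Lemma~\ref{degree}, there is a section $\partial$ of $T_X(d)$ for which the $\cO_X$-linear map
\[
\theta:M\longrightarrow(V/M)(d)
\]
induced by $\nabla_\partial$ is nonzero. Let $J$ be its image, of rank $i\ge1$. Let $M^-=\ker\theta$, which is saturated in $V$, and let $M^+\subset V$ be the preimage of $J(-d)\subset V/M$. Then
\[
M/M^-\simeq J,\qquad M^+/M\simeq J(-d).
\]
Hence $\delta_e(M^+)+\delta_e(M^-)=2\delta_e(M)+id^2/q$. By \eqref{eq:small} and Lemma~\ref{bog}, both $\delta_e(M^\pm)$ are at most $1/50+2\eps<1/2$. So $M^-$ and the saturation $\overline{M^+}$ belong to $\cF_e$, and $\deg J\le q$. Moreover,
\begin{align*}
\phi_e(M^+)+\phi_e(M^-)-2\phi_e(M)&=\phi_e(J(-d))-\phi_e(J)\\
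&=\frac{2d\deg J-id^3}{q^2}+i\kappa\le\frac{2d}q+i\kappa<2i\kappa.
\end{align*}
Since $\rk M^\pm=\rk M\pm i$, Lemma~\ref{saturation} now gives
\[
\Phi(\overline{M^+})+\Phi(M^-)-2\Phi(M)<2i\kappa-2i^2\kappa\le0.
\]
This contradicts the choice of $M$.
\end{proof}

\begin{corollary}\label{rankone}
Let $V_1\subset V_2\subset V$ be saturated subsheaves whose ranks differ by one, with $\delta_e(V_1),\delta_e(V_2)\le3\eps$. Then $L=(V_2/V_1)^{**}$ satisfies $\gamma_e(L)\ge1/(2r^2)$.
\end{corollary}

\begin{proof}
The subsheaf $V_1^\perp=(V/V_1)^*\subset F^{e*}W^*$ is saturated and has the same degree as $V_1$, and $\rk V_2+\rk V_1^\perp=w+1$. Apply Proposition~\ref{equi} to $W$ and to $W^*$. As $8\Lambda\eps=1/(2r^2)$, we get
\[
\gamma_e(V_2)+\gamma_e(V_1^\perp)\ge\gamma\Bigl(1+\frac1w-8\Lambda\eps\Bigr)\ge\gamma+\frac1{2r^2}.
\]
On the other hand, $L$ is the saturation of $V_2/V_1$ in $Q=(V/V_1)^{**}$. The map $V/V_2\to Q/L$ is injective, with cokernel supported in codimension at least two. Hence
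\[
\gamma_e(V_1^\perp)=\gamma_e(Q)\le\gamma_e(L)+\gamma_e(V/V_2)=\gamma_e(L)+\gamma-\gamma_e(V_2).\qedhere
\]
\end{proof}

\section{The algebra of flat endomorphisms}

Let $E$ be a stable reflexive sheaf of rank $r$, and let $U$ be the open set where it is locally free. By Proposition~\ref{polystable} and Lemma~\ref{bog}, we can write
\[
\cEnd E=\cB\oplus W_1\oplus\dots\oplus W_l,
\]
where $\cB$ is a sum of stable $H$-flat sheaves and the $W_i$ are stable of degree zero with $\gamma(W_i)\ge1$. By Proposition~\ref{free}, $\cB$ is locally free.

\begin{lemma}\label{algebra}
The sheaf $\cB$ is a subalgebra of $\cEnd E$. The center of $\cB|_U$ defines a connected finite \'etale cover $Z\to U$, on which $\cB$ is an Azumaya algebra.
\end{lemma}

\begin{proof}
There are no nonzero maps from $\cO_X$ or $\cB$ to $W_i$ or $W_i^*$. So $\cB$ contains the identity and is orthogonal to the $W_i$ for the trace form. This form is therefore nondegenerate on $\cB$. In particular $\cB\simeq\cB^*$, so $c_1(\cB)\equiv0$ and $\gamma(\cB\otimes\cB)=0$. By (F5), $\cB\otimes\cB$ is semistable.

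Suppose that there is a nonzero map $\cB\otimes\cB\to W_i$. Its image has degree zero and agrees with $W_i$ in codimension one, so it has $\gamma\ge\gamma(W_i)\ge1$. Its kernel is semistable of degree zero, so it has $\gamma\ge0$ by Lemma~\ref{bog}. This contradicts additivity. Hence $\cB$ is a subalgebra.

On $U$, the radical of a fiber of $\cB$ lies in the kernel of the trace form, so it is zero. Thus $\cB|_U$ is a separable algebra, that is, an Azumaya algebra over an \'etale center \cite{AG2}. The cover $Z$ is connected because $E$ is indecomposable.
\end{proof}

\begin{proposition}\label{projector}
Let $G\subset V=F^{e*}E$ be a nonzero saturated subsheaf such that $\mu(G)\ge p^e(\mu(E)-\eps_0)$. Then, at the generic point of $X$, $G$ is the image of an idempotent of $F^{e*}\cB$.
\end{proposition}

\begin{proof}
Consider the subsheaves
\[
\fn=\cHom(V/G,G)\ \subset\ \fr=\{f\in\cHom(V,G):f|_G\text{ is a scalar}\}
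\]
of $\cEnd V=F^{e*}\cEnd E$. Restriction to $G$ embeds $\fr/\fn$ in $\cO_X$, and this embedding is onto wherever $V/G$ is locally free. Therefore
\[
\deg\fr=\deg\fn=r\rk(G)\bigl(\mu(G)-\mu(V)\bigr)\ge-p^e\eps.
\]
For $0\le j\le l$ put
\[
\cV_j=F^{e*}(\cB\oplus W_1\oplus\dots\oplus W_j),\qquad \fn_j=\fn\cap\cV_j,\qquad \fr_j=\fr\cap\cV_j.
\]
We have $\delta_e(\fn_j)=\delta_e(\fn)-\delta_e(\fn+\cV_j)$, and similarly for $\fr_j$. So Lemma~\ref{bog}, applied to $\cEnd E$, gives
\begin{equation}\label{eq:pieces}
-\eps\le\delta_e(\fn_j)\le2\eps,\qquad-\eps\le\delta_e(\fr_j)\le2\eps.
\end{equation}
Let $i$ be the least index with $\fr_i\ne\fn_i$. If $i=0$, some rational section of $F^{e*}\cB$ maps $V$ into $G$ and is the identity on $G$, as required.

Suppose that $i\ge1$. Then $M_1=\fn_i/\fn_{i-1}$ and $M_2=\fr_i/\fr_{i-1}$ are nested subsheaves of $F^{e*}W_i$, and $M_2/M_1=\fr_i/\fn_i$ is a nonzero ideal of $\cO_X$. Write its reflexive hull as $\cO_X(-D_2)$, with $D_2$ effective. By \eqref{eq:pieces}, $\delta_e(M_j)\le3\eps$ and $\deg D_2\le3p^e\eps$.

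Let $V_j$ be the saturation of $M_j$ in $F^{e*}W_i$, so that $-\eps\le\delta_e(V_j)\le3\eps$. The map $M_2/M_1\to V_2/V_1$ is generically an isomorphism. Hence $L=(V_2/V_1)^{**}\simeq\cO_X(D_1-D_2)$ with $D_1$ effective. As $\deg L\le4p^e\eps$, we have $\deg D_1\le7p^e\eps$. Lemma~\ref{degree}(2), on a general surface section, gives
\[
\gamma_e(L)=-p^{-2e}(D_1-D_2)^2H^{n-2}\le p^{-2e}d(\deg D_1+\deg D_2)^2\le100\,d\eps^2<\frac1{2r^2}.
\]
This contradicts Corollary~\ref{rankone}.
\end{proof}

\section{Proofs of the main theorems}

We keep the notation of Section~4, and regard $\cB|_U$ and $E|_U$ as sheaves on $Z$. \'Etale locally on $Z$ we have
\begin{equation}\label{eq:morita}
\cB=\cEnd P,\qquad E=P\otimes A,
\end{equation}
with $P$ and $A$ free of ranks $b$ and $a$. If $z$ is the degree of $Z\to U$, then $r=zab$. The transposition of $P\otimes P$ is invariant under change of basis. So it defines a global section $\mathsf g$ of $\cB\otimes_{\cO_Z}\cB$, known as the Goldman element. Frobenius pullback does not change an \'etale cover, so the same description applies to $F^{e*}\cB$ and $F^{e*}E$.

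\begin{proof}[Proof of Theorem~\ref{structure}]
The assertions about $\cEnd E$ and $\cB$ were established above. Put $V=F^{e*}E$ and $\cB'=F^{e*}\cB$. Let $I\subset\cB'$ be a nonzero saturated right ideal, and let $G$ be the saturation of $I\cdot V$. In the local description \eqref{eq:morita} we have $I=N\otimes P^*$ and $G=N\otimes A$ for a saturated subsheaf $N\subset P$. In particular, $G$ determines $I$.

Left multiplication by $\mathsf g$ on $V\otimes_{\cO_Z}\cB'$ restricts to an isomorphism
\[
G\otimes_{\cO_Z}\cB'\simeq V\otimes_{\cO_Z}I.
\]
Take slopes on the preimage in $Z$ of a general curve section. Direct image under an \'etale map preserves degrees, and $\deg\cB'=0$, so $\mu(G)=\mu(V)+\mu(I)$.

Thus the map in the theorem is well defined and injective. Given $G$ in its target, Proposition~\ref{projector} provides an idempotent. The saturated right ideal generated by this idempotent maps to $G$.
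\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $b=1$, the generic fiber of every $F^{e*}\cB$ is a field. It has no nonzero proper ideal, so Theorem~\ref{structure} gives alternative~(2).

If $b=r$, then $\cEnd E=\cB$. Hence $2\Delta(E)H^{n-2}=\gamma(\cB)=0$ and $\cEnd E$ is locally free. A reflexive module over a regular local ring is free if its endomorphism ring is free \cite[Theorem~4.4]{AG1}. So alternative~(1) holds.

Suppose finally that $1<b<r$. Then $za>1$ and $r$ is composite. The sheaf $E\otimes_{\cO_Z}E$ is canonically a direct summand of $E\otimes_{\cO_U}E$. Let $\mathsf g$ act on this summand, and extend the action by zero on the complement. The resulting endomorphism commutes with the exchange of the two factors and satisfies $\mathsf g^3=\mathsf g$. So it decomposes $\Sym^2E|_U$ and $\bigwedge^2E|_U$ into eigensheaves. For the eigenvalues $1$ and $-1$ these are, locally on $Z$,
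\begin{align*}
&\Sym^2P\otimes\Sym^2A\quad\text{and}\quad\textstyle\bigwedge^2P\otimes\bigwedge^2A&&\text{in }\Sym^2E,\\
&\textstyle\Sym^2P\otimes\bigwedge^2A\quad\text{and}\quad\bigwedge^2P\otimes\Sym^2A&&\text{in }\textstyle\bigwedge^2E.
\end{align*}
If $a>1$, all four are nonzero. If $z>1$, the eigenvalue $0$ occurs in both squares, together with a nonzero eigenvalue. These decompositions extend to the reflexive hulls on $X$. So this case is excluded by the hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{complex}]
Replace $H$ by a very ample multiple and choose a model. Over a nonempty open subset of the base, the following hold. The geometric fibers of $X$ are smooth of degree $d$, and \eqref{eq:p} is satisfied at closed points. The geometric fibers of $E$ are reflexive and stable. The reflexive symmetric and exterior squares commute with passage to fibers, and they remain stable if they are stable over $\mathbb C$.

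This open set meets $\Sigma^{\mathrm{ns}}(E)$. Theorem~\ref{main}, applied at one point of the intersection, gives $\Delta(E)H^{n-2}=0$, because Chern numbers are constant in flat families. A stable reflexive sheaf over $\mathbb C$ with this property is locally free and irreducible projectively unitary flat (\cite{BS}; see also \cite[Corollary~2.6]{La26}).
\end{proof}

\section{Counterexamples}

\subsection{The bound on the characteristic}

We prove Theorem~\ref{examples}(1). We start from the maximally Frobenius destabilized bundles on curves studied by Joshi and Pauly \cite{JP}, whose construction we recall.

Let $C$ be a curve of genus $g$ and let $L$ be a line bundle of degree $-(r-1)(g-1)$. Then $F_*L$ has rank $p$ and degree $(p-r)(g-1)$. By Hirschowitz's theorem \cite{Hi}, a bundle $M$ of rank $m>r$ has a subsheaf $G$ of rank $r$ with
\[
r\deg M-m\deg G\le r(m-r)(g-1)+m-1.
\]
(The statement passes to characteristic $p$ by lifting $C$ and $M$ and using properness of the Quot scheme.) So there is a subsheaf $G\subset F_*L$ of rank $r$ and degree at least $0$.

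The canonical filtration of $F^*F_*L$ has factors $L\otimes\omega_C^i$ for $0\le i<p$, and the connection induces isomorphisms between consecutive factors. Hence, for $N\subset F_*L$ of rank $j$, the induced filtration of $F^*N$ has nonzero factors exactly for $i<j$. This gives
\[
p\deg N\le j\deg L+j(j-1)(g-1)=j(j-r)(g-1).
\]
Thus $G$ is stable of degree zero. By adjunction there is a nonzero map $F^*G\to L$.

Let $X=C\times\bP^1$ and $H=A\boxtimes\cO(1)$ with $\deg A=2g+1$. Then $H$ is very ample of degree $d=4g+2$. On a line $\ell=\{c\}\times\bP^1$ the bundle $\mathrm{pr}_1^*G$ is trivial, so we can define a vector bundle $E$ by
\[
0\to E\to\mathrm{pr}_1^*G\to\cO_\ell(1)\to0.
\]
It has $\mu(E)=-1/r$ and $\Delta(E)=2r$. A subsheaf of rank $0<j<r$ has degree at most $-1$ on a general copy of $C$, and at most $0$ on a general copy of $\bP^1$. So its slope is at most $-1/j$, and $E$ is stable.

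There is a nonzero map $F^*E\to\mathrm{pr}_1^*L$. For $p\le r(r-1)(g-1)=r(r-1)(d-6)/4$ we have
\[
\deg\mathrm{pr}_1^*L=-(r-1)(g-1)\le-p/r=\mu(F^*E),
\]
so $F^*E$ is not stable. \qed

\subsection{Composite ranks}

We prove Theorem~\ref{examples}(2). Let $C$ be the Fermat quintic and let $V$ be Brenner's rank two bundle of degree zero on $C$ \cite{Br}. Its holonomy group is $\SL_2$, so all its symmetric powers are stable. For $p\equiv2\pmod5$, the bundle $F^*V_p$ contains $\cO_{C_p}(1)$. For both facts see \cite[Section~11.1]{La26}.

Write $r=ab$ with $a,b\ge2$, and put
\[
X=C\times\bP^a,\qquad H=\cO_C(1)\boxtimes\cO(1),\qquad E=\Sym^{b-1}V\boxtimes T_{\bP^a}.
\]
The bundle $E$ has a product Hermite--Einstein metric and is simple by the K\"unneth formula, so it is stable. If $h$ is the hyperplane class of $\bP^a$, then $\Delta(E)H^{a-1}=b^2(a+1)h^2H^{a-1}>0$. For large $p\equiv2\pmod5$, the subbundle $\cO_{C_p}(b-1)\boxtimes F^*T_{\bP^a}$ destabilizes $F^*E_p$. \qed

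\appendix
\section{Polystability of the endomorphism sheaf}

Polystability of associated bundles in large characteristic was studied by Mehta and Parameswaran (see \cite{Me}) and by Balaji and Parameswaran \cite[Section~9]{BP}. The hypothesis in \cite{BP} involves a separability index. Since we need a bound that is polynomial in $r$, we include a proof of the one case that we use. Like theirs, it rests on closed orbits and on Serre's notion of saturation. We use two facts about algebraic groups.

\begin{enumerate}
\item[(G1)] Let $p>r$, and let $\Gamma\subset\GL_r$ be a subgroup scheme which contains the subgroup $t\mapsto\exp(t\xi)$ for every nilpotent $\xi\in\Lie\Gamma$. Put $K=\Gamma^0_{\mathrm{red}}$. Then the unipotent radical of $K$ is normal in $\Gamma$. If $K$ is reductive, then $\Gamma^0$ is generated by $K$ and a central subgroup scheme \cite[Theorem~2.5]{BDP}.
\item[(G2)] A representation of dimension at most $p$ of a connected reductive group is semisimple \cite{Ja}.
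\end{enumerate}

\begin{proposition}\label{polystable}
Let $E$ be a stable reflexive sheaf of rank $r\ge2$ on a smooth polarized projective variety $X$ of positive dimension, over an algebraically closed field of characteristic $p>2r^2$. Then $\cEnd E$ is polystable.
\end{proposition}

\begin{proof}
By (F5), $\cEnd E$ is semistable. Assume first that $X$ is a curve. Let $\Sigma\subset\cEnd E$ be the socle, the sum of all stable subbundles of degree zero. It suffices to show that $\Sigma$ is a direct summand. We repeatedly use (F5), and the fact that a map between semistable bundles of degree zero has constant rank, with kernel and image of degree zero.

\smallskip
\emph{Step 1. The stabilizers are smooth, with reductive identity component.}
For $x\in X$, let $\Gamma_x\subset\GL(E_x)$ be the scheme-theoretic stabilizer of $\Sigma_x$. The kernel $\fg$ of
\[
\operatorname{ad}:\cEnd E\longrightarrow\cHom(\Sigma,\cEnd E/\Sigma)
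\]
is a subbundle of degree zero with fibers $\Lie\Gamma_x$. The associative algebra $\cA$ generated by $\fg$, its center $\cZ$, and the kernel $\mathcal J$ of the trace form on $\cA$ are also subbundles of degree zero, and their formation commutes with passage to fibers.

As $p>r$, the fiber $\mathcal J_x$ is the radical of $\cA_x$. So $\mathcal JE$ has rank less than $r$, and if nonzero it would have slope at least $\mu(E)$. Hence $\mathcal J=0$. It follows that $E_x$ is a semisimple $\fg_x$-module, and that $\cZ$ is an \'etale algebra of rank at most $r$.

The algebra $\cZ$ splits on a Galois \'etale cover of degree dividing $r!$, hence prime to $p$. By descent and averaging, the pullback of $\Sigma$ to this cover is again the socle. So it is preserved by all automorphisms of the pullback of $E$. Therefore the torus $\cZ_x^\times$ lies in $K=(\Gamma_x)^0_{\mathrm{red}}$.

For nilpotent $\xi$ we have $\operatorname{Ad}\exp(t\xi)=\exp(t\operatorname{ad}\xi)$, since $p>2r$. So (G1) applies to $\Gamma_x$. The Lie algebra of the unipotent radical of $K$ is then an ideal of $\fg_x$ consisting of nilpotent matrices. By Engel's theorem it kills the semisimple module $E_x$. Thus $K$ is reductive.

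By (G1), $\Gamma_x^0/Z(\Gamma_x^0)=K^{\mathrm{ad}}$. The map $K\to K^{\mathrm{ad}}$ is smooth because $p>\max(r,3)$. Hence $\fg_x=\Lie K+\Lie Z(\Gamma_x^0)$. The last term lies in $\cZ_x\subset\Lie K$, so $\Gamma_x$ is smooth.

\smallskip
\emph{Step 2. The orbits are closed.}
Let $s$ be the Pl\"ucker vector of $\Sigma_x$. Let $\lambda$ be a one-parameter subgroup of $\SL(E_x)$, and let $m$ be the lowest weight of $\lambda$ that occurs in $s$.

Take a large integer $c$ prime to $p$. Let $X'\to X$ be the cyclic cover obtained by adjoining a $c$th root $u$ of a uniformizer at $x$, and let $x'$ be the point over $x$. Trivialize $E$ near $x$, and let $E'$ be the modification of the pullback of $E$ at $x'$ by $\lambda(u)^{-1}$. It is Galois equivariant, of degree $c\deg E$.

An invariant subbundle of $E'$ comes from a subbundle $E_1\subset E$, and its degree differs from $c\deg E_1$ by an amount bounded in terms of $\lambda$. The Harder--Narasimhan filtration is invariant and $E$ is stable, so $E'$ is semistable for large $c$.

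For large $c$, the subbundle $\Sigma'\subset\cEnd E'$ induced by $\Sigma$ has degree $m$, and its fiber at $x'$ is $\lim_{u\to0}\lambda(u)\Sigma_x$. As $\cEnd E'$ is semistable, $m\le0$. Suppose that $m=0$. Then the Lie stabilizers of the fibers of $\Sigma'$ have constant dimension $\rk\fg$, which equals $\dim\Gamma_x$ by Step~1. So the orbit of the limit has dimension at least that of the orbit of $\Sigma_x$, and the two orbits coincide. By the Hilbert--Mumford criterion \cite[Theorem~1.4]{Ke}, the $\SL(E_x)$-orbit of $s$ is closed.

\smallskip
\emph{Step 3. The socle splits off.}
By Step~2, $\Sigma$ defines a morphism from $X$ to the GIT quotient by $\SL_r$ of a Grassmannian of subspaces of $\mathfrak{gl}_r$. It is constant because $\deg\Sigma=0$. The orbits being closed, all $\Sigma_x$ are conjugate to one subspace $\Sigma_0$. So $E$ has a reduction of structure group to the smooth stabilizer $\Gamma$ of $\Sigma_0$, and $\Sigma$ is the bundle associated with $\Sigma_0$.

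If $v\in\Gamma$ is unipotent, then $\operatorname{ad}\log v=\log\operatorname{Ad}v$ preserves $\Sigma_0$, so $v\in\Gamma^0$. Hence $\Gamma/\Gamma^0$ has order prime to $p$. By (G2) and averaging, $\Sigma_0$ has a $\Gamma$-invariant complement in $\mathfrak{gl}_r$. This proves the proposition for curves.

\smallskip
\emph{Step 4. Higher dimensions.}
Let $\dim X\ge2$, and let $M\subset\cEnd E$ be saturated of degree zero. Take a general $D\in|aH|$ with $a\gg0$. By (F4), $E|_D$ is stable, and it is reflexive. By induction there is a retraction $\cEnd E|_D\to M|_D$. It lifts to a map $\cEnd E\to M$, since $H^1(X,\cHom(\cEnd E,M)(-a))=0$ by the Enriques--Severi--Zariski lemma. The induced endomorphism of $M$ has determinant $1$, so it is an automorphism. Thus every such $M$ is a direct summand, and $\cEnd E$ is polystable.
\end{proof}

\end{document}
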